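\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\ZZ{\mathbb{Z}}
\DeclareMathOperator\SNF{SNF}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Complete intersections and bordered Hankel matrices]{Smith forms
of monomial complete intersections and bordered Hankel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplication by $x+y+z$ on $\ZZ[x,y,z]/(x^A,y^B,z^C)$ gives an integer
matrix $U_r$ in each degree $r$. We give a short proof of the theorem of
Chen, Guo, Jin and Liu relating the Smith normal forms of these matrices.
Polynomial division reduces $U_r$ to a Hankel matrix, and one extra row
$(1,t,t^2,\ldots)$ lets us compare the Hankel matrices of adjacent degrees.
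The comparison uses only column operations and expansion along that row.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $A,B,C$ and let $R=\ZZ[x,y,z]/(x^A,y^B,z^C)$, graded by
total degree. The top degree is $e:=A+B+C-3$, and each component $R_r$ is a
free abelian group, whose rank we call $h(r)$. We study the maps
$$
U_r:R_r\longrightarrow R_{r+1},\qquad v\longmapsto (x+y+z)v,
$$
and we write $m:=\lfloor\frac{e-1}{2}\rfloor$ for the index of the middle one.

Over a field, the ranks of these maps decide the Weak Lefschetz Property. Li
and Zanello \cite{LZ} and Brenner and Kaid \cite{BK} studied how this property
depends on the characteristic, and the former connected it with the number of
plane partitions in a box.

The Smith normal form records the ranks in all characteristics at once. An
integer matrix $U$ with $n$ columns and at least $n$ rows can be diagonalized
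by invertible row and column operations so that its diagonal entries are
nonnegative and satisfy $d_1\mid d_2\mid\cdots\mid d_n$. We write
$\SNF(U)=(d_1,\ldots,d_n)$. These entries are determined by the rule
\begin{equation}\label{eq:gcd}
d_1d_2\cdots d_k=\gcd(\text{$k\times k$ minors of $U$}),\qquad 1\le k\le n;
\end{equation}
see \cite[Chapter~II]{Newman}. (Once an entry is zero, so are all later ones.)
This is the only result we quote in proving the following theorem of Chen,
Guo, Jin and Liu.

\begin{thm}[{\cite[Theorem~1.1]{CGJL}}]\label{t:main}
Let $A\ge B\ge C\ge1$.
\begin{enumerate}[(i)]
\item If $0\le r\le A-2$, then all $h(r)$ Smith entries of $U_r$ equal $1$.
Hence $U_r$ is injective over every field.

\item If $A-1\le r\le m$, then $U_r$ has the same non-unit Smith entries as
$$
M_r:=\left(\binom{A}{r-B+i-j+2}\right)_{
1\le i\le B+C-r-2,\ \ 1\le j\le r-A+2}.
$$
Hence $r-A+2$ bounds both the number of these entries and the nullity of $U_r$
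over any field.

\item Write $\SNF(U_m)=(a_1,\ldots,a_{h(m)})$ and put $a_j:=1$ for $j\le0$.
If $0\le s\le m$, then
$$
\SNF(U_{m-s})=(a_{1-u},a_{2-u},\ldots,a_{h(m)-s}),
\qquad\text{where } u:=s-h(m)+h(m-s).
$$
\end{enumerate}
\end{thm}

In \cite{CGJL} the list in (iii) is written as $u$ ones followed by
$a_1,\ldots,a_{h(m)-s}$. Our notation gives the same list, and it also covers
the cases where $u$ or $h(m)-s$ is negative (see Example~\ref{ex:444}). The
theorems of \cite{CGJL} on plane partitions are independent of this one, and we
do not revisit them.

The original proof obtains (ii) by following an elimination algorithm entry by
entry. For (iii) it rewrites Toeplitz minors as skew Schur polynomials, and then
uses the Littlewood--Richardson rule together with an inverse to that rule. We
use two short lemmas instead. The first (Lemma~\ref{l:div}) gives (i) and (ii)
by division with remainder. It is an explicit form of the substitution $x=-y-z$,
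which is standard in work on the Weak Lefschetz Property.

The second (Lemma~\ref{l:hankel}) says that the ideal of $k\times k$ minors of
a Hankel matrix does not depend on the shape of the matrix. This statement goes
back to Gruson and Peskine \cite[Lemme~2.3]{GP}; see also Watanabe
\cite{Watanabe}. Recent treatments of such minors \cite{GD,MMS} again go through
Schur polynomials. The simplest earlier proof that we have examined is Conca's
\cite[Corollary~2.2]{Conca}, in the account given by Nam \cite[Section~3]{Nam}.
There, two Laplace expansions along sets of rows and columns produce a family of
relations between sums of minors with shifted indices, and an induction on the
row indices then solves these relations for the individual minors. Our proof
needs neither step. We add a row of powers of $t$, after which each minor
appears by itself as a coefficient.

\section{Proof of Theorem~\ref{t:main}}

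Put $S:=\ZZ[y,z]/(y^B,z^C)$, $w:=y+z$ and $\ell:=x+w$, so that $R=S[x]/(x^A)$.

\begin{lemma}\label{l:div}
In suitable $\ZZ$-bases, $U_r$ is the direct sum of an identity matrix and the
map
$$
W_r:S_{r-A+1}\longrightarrow S_{r+1},\qquad v\longmapsto w^Av.
$$
\end{lemma}

\begin{proof}
Regard the elements of $R$ as polynomials in $x$ over $S$ of degree less than
$A$, and let $V$ consist of those of degree less than $A-1$. The polynomial
$f:=\bigl(x^A-(-w)^A\bigr)/(x+w)$ is homogeneous, and is monic in $x$ of degree
$A-1$. Division with remainder by $f$ and by $\ell$ gives two graded
decompositions
$$
R=V\oplus Sf\qquad\text{and}\qquad R=\ell V\oplus S.
$$
Multiplication by $\ell$ carries $V$ isomorphically onto $\ell V$, and for
$v\in S$ it sends $vf$ to $(-1)^{A+1}w^Av$. Now restrict to degree $r$ and
absorb the sign into a basis.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:main}, part (i)}
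Let $0\le r\le A-2$. Then $S_{r-A+1}=0$, so Lemma~\ref{l:div} presents $U_r$ as
an identity matrix with zero rows appended. \qed

\subsection*{Proof of Theorem~\ref{t:main}, part (ii)}
Let $A-1\le r\le m$, and put $p_r:=B+C-r-2$ and $q_r:=r-A+2$. Then
\begin{equation}\label{eq:pq}
p_r-q_r=e-1-2r\ge0\qquad\text{and}\qquad p_r+q_r=B+C-A\le C.
\end{equation}
Since $q_r\le C\le B\le r+1$, the source and target of $W_r$ have the bases
$$
y^{q_r-j}z^{j-1}\quad(1\le j\le q_r)\qquad\text{and}\qquad
y^{B-i}z^{r+1-B+i}\quad(1\le i\le p_r).
$$
By the binomial theorem, the matrix of $W_r$ in these bases is $M_r$. So by
Lemma~\ref{l:div}, $\SNF(U_r)$ consists of ones followed by the $q_r$ entries of
$\SNF(M_r)$. The nullity over a field is the number of Smith entries that vanish
in that field, and is therefore at most $q_r$. \qed

\subsection*{Proof of Theorem~\ref{t:main}, part (iii)}
Given a sequence $g_1,g_2,\ldots$, let $H_{p,q}$ denote the $p\times q$ Hankel
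matrix $(g_{i+j-1})$. We use the following lemma, which is proved in
Section~\ref{s:hankel}.

\begin{lemma}\label{l:hankel}
Let $g_1,\ldots,g_{p+q}$ lie in a commutative ring $K$, and let
$1\le k\le\min(p,q)$. Then the $k\times k$ minors of $H_{p,q+1}$ and those of
$H_{p+1,q}$ generate the same ideal of $K$.
\end{lemma}

Take $g_n:=\binom{A}{A-B+n}$, a sequence that does not depend on $r$. Reversing
the order of the columns turns $M_r$ into $H_{p_r,q_r}$. If $A-1\le r<m$, it
likewise turns $M_{r+1}$ into $H_{p_r-1,q_r+1}$, and $q_r\le p_r-1$ by
\eqref{eq:pq}. Lemma~\ref{l:hankel} and \eqref{eq:gcd} then show that
$\SNF(M_r)$ consists of the first $q_r$ entries of $\SNF(M_{r+1})$. Together
with (i) and (ii), this gives a single list $d_1,d_2,\ldots$ such that
\begin{equation}\label{eq:all}
\SNF(U_r)=(1,\ldots,1,d_1,\ldots,d_{r-A+2})\qquad\text{for all }0\le r\le m.
\end{equation}
Here there are $h(r)$ entries in total, and no $d_i$ appears if $r\le A-2$.

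The case $r=m$ says that
$(\ldots,a_{-1},a_0,a_1,\ldots,a_{h(m)})=(\ldots,1,1,d_1,\ldots,d_{m-A+2})$.
Delete the last $s$ terms on each side, and keep the last $h(m-s)$ of the terms
that remain. The left side becomes $(a_{1-u},\ldots,a_{h(m)-s})$, and by
\eqref{eq:all} the right side becomes $\SNF(U_{m-s})$. \qed

\begin{example}\label{ex:444}
Let $A=B=C=4$. Then $m=4$, $h(3)=10$, $h(4)=12$, and
$$
M_3=\begin{pmatrix}4\\6\\4\end{pmatrix},\qquad
M_4=\begin{pmatrix}6&4\\4&6\end{pmatrix}.
$$
Thus $\SNF(U_4)$ is ten ones followed by $2,10$, while $\SNF(U_3)$ is nine ones
followed by $2$. The latter list is $(a_2,\ldots,a_{11})$, in agreement with
(iii) for $s=1$, where $u=-1$.
\end{example}

\section{Proof of Lemma~\ref{l:hankel}}\label{s:hankel}

Let $t$ be an indeterminate. We compare both Hankel matrices with the
$p\times q$ matrix
$$
D:=\bigl(g_{i+j}-t\,g_{i+j-1}\bigr)_{1\le i\le p,\ 1\le j\le q}
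$$
over $K[t]$. A small case shows the idea.

\begin{example}
Let $p=3$ and $q=k=2$. The minor of $D$ in rows $1$ and $3$ is
\begin{align*}
\begin{vmatrix}g_2-tg_1&g_3-tg_2\\g_4-tg_3&g_5-tg_4\end{vmatrix}
&=\begin{vmatrix}1&t&t^2\\g_1&g_2&g_3\\g_3&g_4&g_5\end{vmatrix}\\
&=\begin{vmatrix}g_2&g_3\\g_4&g_5\end{vmatrix}
-t\begin{vmatrix}g_1&g_3\\g_3&g_5\end{vmatrix}
+t^2\begin{vmatrix}g_1&g_2\\g_3&g_4\end{vmatrix}.
\end{align*}
Up to sign, its coefficients are the three minors of $H_{3,3}$ in rows $1$
and~$3$.
\end{example}

\begin{proof}[Proof of Lemma~\ref{l:hankel}]
We show that each of the two ideals is generated by the coefficients of the
$k\times k$ minors of $D$. Transposition exchanges the roles of $p$ and $q$, so
it is enough to treat $H_{p,q+1}$.

Choose $k$ rows $i_1,\ldots,i_k$ of $H_{p,q+1}$ and border them with powers
of~$t$:
$$
X:=\begin{pmatrix}
1&t&\cdots&t^q\\
g_{i_1}&g_{i_1+1}&\cdots&g_{i_1+q}\\
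\vdots&\vdots&&\vdots\\
g_{i_k}&g_{i_k+1}&\cdots&g_{i_k+q}
\end{pmatrix}.
$$
Let $J\subseteq K$ be the ideal generated by the coefficients of the
$(k+1)\times(k+1)$ minors of $X$. We compute $J$ in two ways.

First, expand such a minor along the top row. The powers of $t$ are distinct, so
its nonzero coefficients are, up to sign, $k\times k$ minors of the chosen rows.
Every $k\times k$ minor of those rows arises in this way, because $k\le q$ leaves
room for one more column. So $J$ is generated by the $k\times k$ minors of
$H_{p,q+1}$ in rows $i_1,\ldots,i_k$.

Second, working from right to left, subtract from each column of $X$ but the
first $t$ times the column before it. This preserves the ideal of $K[t]$
generated by the $(k+1)\times(k+1)$ minors, and hence preserves $J$. The result
is
$$
\begin{pmatrix}1&0\\ *&D'\end{pmatrix},
$$
where $D'$ consists of rows $i_1,\ldots,i_k$ of $D$. So $J$ is generated by the
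coefficients of the $k\times k$ minors of $D'$.

Summing the ideals $J$ over all choices of rows finishes the proof.
\end{proof}

\begin{remark}
When $p=q=k$, the identity $\det X=\det D$ is the classical passage between two
determinantal formulas for an orthogonal polynomial in terms of its moments
\cite[Section~2.2]{Szego}. We have applied the same column operations to
rectangular matrices. The matrix $D$ is also implicit in Conca's argument:
expanding a minor of $D$ multilinearly, once by rows and once by columns, gives
the relations mentioned in the introduction. The border is what removes the need
to solve them.
\end{remark}

\section{Questions}

Our proof leaves open two problems raised in \cite{CGJL}.

\begin{question}
Lemma~\ref{l:hankel} uses nothing about binomial coefficients, so it does not
evaluate the numbers $d_k$ in \eqref{eq:all}. Can they be described explicitly?
\end{question}

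\begin{question}
Lemma~\ref{l:div} and its proof carry over to any number of variables. The
computations reported in \cite{CGJL} suggest that non-unit Smith entries persist
from one degree to the next, up to the middle, in four variables, although this
fails in five. Is there a bordering argument for four variables?
\end{question}

\end{document}
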